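# Impact of arbitrary interface reflection on the closing of transmission eigenchannels and on energy profiles inside random media

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reflection at the surfaces of a random medium of length $L$ is usually summarized by two extrapolation lengths, $z_b$ and $z_b'$. Saddle-point theory predicts that perfect transmission is lost when $|z_b-z_b'|>L$. We go beyond this description in the isotropic $N$-mode waveguide model of unitary symmetry, allowing any number of interfaces with mode-dependent reflectances. We derive the exact threshold length $L_c$, which involves two different averages of each reflectance. For two surfaces with $z_b\ne z_b'$, it equals $|z_b-z_b'|$ only if both reflect all modes equally, and it is otherwise smaller. We also resolve the transition itself. It has width $N^{-1/2}$ in $L$, the highest transmission eigenvalues lie within $N^{-3/2}$ of unity, and their joint law is the hard-edge Pearcey process. For localized waves, we show that a mirror of transmittance $\Theta$ enters the energy profile through the length $\xi\ln(1/\Theta)$, where $\xi$ is the localization length, rather than through $z_b\propto1/\Theta$.

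## 1 Introduction

The eigenvalues $T_a$ of $tt^\dagger$, where $t$ is the transmission matrix, determine the conductance of a random medium and the limits of wavefront shaping [1–4]. In a diffusive sample with transparent ends, their mean density $\rho(T)$ grows as $(1-T)^{-1/2}$ near $T=1$, so that some incident waves are transmitted almost perfectly.

Real samples have reflecting surfaces. Nazarov [5] and Beenakker, Rejaei and Melsen [6] found that a sufficiently strong tunnel barrier removes the open channels. Cheng, Tian and Genack [7] and Zhao et al. [8] treated one and two surfaces by supersymmetry. Their results are reviewed by Cheng, Tian, Lowell, Zhao and Genack [9]: the singularity becomes $(1-T)^{-1/3}$ at $L=|z_b-z_b'|$, and a gap opens in shorter samples. Reference [9] also proposes that the energy profile of localized waves is a segment of the profile in a sample of length $L+z_b+z_b'$. This picture was extended to embedded reflectors in [10].

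These treatments of the transition concern the mean density at leading order in $N$, as does recent work on more general geometries [11]. Individual eigenvalues are understood for transparent ends. The model was solved in that case by Beenakker and Rejaei and by Frahm [12], and Wang and Wolfs [13] have recently established its local statistics, including the Bessel law near $T=1$. No transition occurs there.

Here we include arbitrary interfaces in the exact solution. Theorem 1 gives the threshold, which contains the rule of [7–9] as a special case. Theorem 2 gives the eigenvalue statistics throughout the critical window. Theorem 3 gives the localized energy profile for every $N$, uniformly in the mirror strengths.

## 2 Random matrix theory for open media with reflecting interfaces

### 2.1 General structure

The transfer matrix of a lossless element is

$$
M=k\begin{pmatrix}\sqrt{1+\lambda}&\sqrt\lambda\\ \sqrt\lambda&\sqrt{1+\lambda}\end{pmatrix}k',\qquad k,k'\in U(N)\times U(N),
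$$

where $\lambda$ is diagonal and $T_a=1/(1+\lambda_a)$. We use the standard isotropic model [1–3] in the unitary class. In a disordered section, $k,k'$ are independent Haar matrices, and the $\lambda_a$ obey the Dorokhov–Mello–Pereyra–Kumar equation

$$
\partial_\tau P=\sum_a\partial_a\,\lambda_a(1+\lambda_a)\Delta^2\,\partial_a\frac{P}{\Delta^2},\qquad \Delta=\prod_{a<b}(\lambda_b-\lambda_a).\tag{1}
$$

Here $\tau=s/N=L/\xi$, $s=L/\ell$ and $\xi=N\ell$.

The sample has total disordered length $L$. It contains a fixed number $n$ of interfaces, at its ends or inside it, separated by disordered sections. Interface $j$ has reflection eigenvalues $R_{j,a}$. A bar denotes an average over modes, and $\langle\cdot\rangle$ an ensemble average. The length $\ell$ is $2$, $\pi/2$ or $4/3$ times the transport mean free path in one, two or three dimensions [3]. The extrapolation length of [9] therefore reads

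$$
z_b=\frac{\ell}{2}\Big[\,\overline{(1-R)/(1+R)}\,\Big]^{-1}.\tag{2}
$$

A law invariant under $M\to kMk'$ is also invariant under inversion, because $M$ and $M^{-1}$ have the same $\lambda$. Inversion reverses products, so the order of the elements does not affect the eigenvalue statistics (compare [10]). We may thus multiply all the interfaces first, with Haar matrices between them. We call this product the *bare stack* and denote its parameters by $\lambda_a^0$. The full sample follows by evolving Eq. (1) from this initial condition.

### 2.2 Correlations of transmission eigenvalues

Let $\mathcal L=\partial_\lambda\lambda(1+\lambda)\partial_\lambda$, the radial Laplacian of the hyperbolic plane. The Legendre polynomials $P_m(1+2\lambda)$ are eigenfunctions with eigenvalues $m(m+1)$. Define

$$
G(z)=\operatorname{arsinh}^2\!\sqrt z=\int_0^1\frac{\ln[1+z(1-y^2)]}{1-y^2}\,dy=z-\frac{z^2}{3}+\cdots,\tag{3}
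$$

$$
z\circ\lambda=z+\lambda+2z\lambda+2\sqrt{z(1+z)\lambda(1+\lambda)}\,\cos\chi .
$$

By McKean's formula [14] and the hyperbolic law of cosines, the kernel of $e^{\tau\mathcal L}$ is

$$
p(z,\lambda)=\int_0^\pi\frac{d\chi}{\pi}\,h(z\circ\lambda),\qquad
h(z)=\frac{e^{-\tau/4}}{\sqrt\pi\,\tau^{3/2}}\int_0^\infty\frac{dt}{\sqrt t}\,G'(z+t)\,e^{-G(z+t)/\tau}.\tag{4}
$$

It is analytic in $\operatorname{Re}z>-1/2$ for all $\lambda\ge0$. For small $\lambda$, it is analytic on any given compact subset of $\operatorname{Re}z>-1$.

On polynomials, $e^{-\tau\mathcal L}$ acts by integration over $-1\le w\le0$. The Legendre product formula gives its kernel as

$$
q(w,\lambda)=\int_0^\pi\frac{d\chi}{\pi}\,g(w\circ\lambda),\qquad
g(w)=\sum_{m\ge0}(2m+1)e^{-\tau m(m+1)}P_m(1+2w).\tag{5}
$$

We have $\sum_a\mathcal L_a\Delta=E\Delta$ with $E=\sum_{m<N}m(m+1)$. For distinct $\lambda^0_a$, Eq. (1) therefore has the free-fermion solution [12]

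$$
P(\lambda)=e^{-E\tau}\frac{\Delta(\lambda)}{\Delta(\lambda^0)}\det p(\lambda^0_a,\lambda_b).
$$

Set $\Pi(z)=\prod_a(\lambda_a^0-z)$, and let $l_a(w)=\Pi(w)/[\Pi'(\lambda^0_a)(w-\lambda^0_a)]$ be the Lagrange polynomials. The polynomials $e^{-\tau\mathcal L}l_a$ have degree below $N$ and are biorthogonal to the functions $p(\lambda^0_b,\cdot)$. Given the bare stack, all correlation functions are therefore determinants [15] of

$$
K(\lambda,\lambda')=\sum_ap(\lambda^0_a,\lambda)\int_{-1}^0 q(w,\lambda')\,l_a(w)\,dw .
$$

The sum $\sum_ap(\lambda_a^0,\lambda)l_a(w)$ is the sum of the residues of $p(z,\lambda)[\Pi(w)-\Pi(z)]/[(w-z)\Pi(z)]$. Choose $c<\min_a\lambda_a^0$ within the domain of analyticity of $p$. Let $\Gamma_c$ be the counterclockwise boundary of a large half-disc centred at $c$ and lying in $\operatorname{Re}z\ge c$. Separating the two terms gives

$$
K(\lambda,\lambda')=\int_{\min(c,0)}^0\!p(w,\lambda)q(w,\lambda')\,dw+\oint_{\Gamma_c}\frac{dz}{2\pi i}\int_{-1}^0\!dw\,\frac{p(z,\lambda)q(w,\lambda')}{w-z}\,\frac{\Pi(w)}{\Pi(z)}.\tag{6}
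$$

By continuity, this also holds for coinciding or vanishing $\lambda_a^0$. It is exact for all $N$ and $L$, and $\rho(1)=\langle K(0,0)\rangle$. The construction is modelled on that for Gaussian ensembles with a source [16,17].

We need the kernels for small $\tau$ and $\lambda$. Below, $C$ denotes constants independent of $N$.

**Lemma 1.** *Fix a small $\epsilon>0$. Uniformly for $z$ in compact subsets of $\operatorname{Re}z>-1$ and for $-1+\epsilon\le w\le0$,*

$$
\begin{aligned}
p(z,\lambda)&=\tau^{-1}\sqrt{G'(z)}\,e^{-G(z)/\tau}\big[I_0\big(2\sqrt{\lambda G(z)}/\tau\big)+\mathcal E\big],\\
q(w,\lambda)&=\tau^{-1}\sqrt{G'(w)}\,e^{G(w)/\tau}\big[I_0\big(2\sqrt{\lambda G(w)}/\tau\big)+\mathcal E\big],
\end{aligned}\tag{7}
$$

*where $|\mathcal E|\le C(\tau+\sqrt\lambda+\lambda/\tau)\exp[(2\sqrt{\lambda|G|}+C\lambda)/\tau]$. For $-1\le w\le-1+\epsilon$ and $\lambda\le\epsilon$, with $C$ independent of $\epsilon$,*

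$$
|q(w,\lambda)|\le C\tau^{-3/2}e^{[G(w)+C\sqrt\epsilon]/\tau}.\tag{8}
$$

*Proof.* Equation (3) gives $\operatorname{Re}G'>0$ for $\operatorname{Re}z>-1$. The endpoint $t=0$ therefore dominates Eq. (4), and Laplace's method gives $h=\tau^{-1}\sqrt{G'}e^{-G/\tau}[1+O(\tau)]$.

For $g$, use Mehler's formula in the form

$$
P_m(1+2w)=\frac1\pi\int_0^1\frac{d\sigma}{\sqrt{\sigma(1-\sigma)}}\frac{\sin(2m+1)v}{\sin v},\qquad \cos^2v=(1+w)(1-\sigma),
$$

which is a polynomial identity in $w$. Poisson summation gives

$$
g(w)=\frac{e^{\tau/4}}{\sqrt\pi\,\tau^{3/2}}\int_0^1\frac{d\sigma}{\sqrt{\sigma(1-\sigma)}}\sum_{k\in\mathbb Z}(-1)^k\frac{v+k\pi}{\sin v}\,e^{-(v+k\pi)^2/\tau}.\tag{9}
$$

Let $w$ lie in a small complex neighbourhood of $[-1+\epsilon,0]$. Then $v^2=-G(w-(1+w)\sigma)$, and

$$
\operatorname{Re}\partial_\sigma v^2=\operatorname{Re}\int_0^1\frac{dy}{y^2/(1+w)+(1-\sigma)(1-y^2)}>0 .
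$$

Thus $\sigma=0$ dominates the term $k=0$. The other terms, paired as $\pm k$ to cancel the pole at $v=0$, are exponentially smaller. Hence $g=\tau^{-1}\sqrt{G'}e^{G/\tau}[1+O(\tau)]$.

Since $G'(z)\sqrt{z(1+z)}=\sqrt{G(z)}$, Taylor expansion gives $G(z\circ\lambda)=G(z)+2\sqrt{\lambda G(z)}\cos\chi+O(\lambda)$. Integrating over $\chi$ yields Eq. (7). In the remaining case, $1+w\circ\lambda=O(\epsilon)$, so $v=\pi/2+O(\sqrt\epsilon)$ in Eq. (9). Together with $G(w)\ge G(-1)=-\pi^2/4$, this gives Eq. (8). ∎

### 2.3 Energy density within the sample

Cut the sample at depth $0<x<L$. Let $r$ and $r'$ be the reflection matrices of the left and right parts, seen from the cut. A wave $\psi$ incident from the left produces the forward amplitude $(1-rr')^{-1}t_{\rm left}\psi$, and the backward amplitude is $r'$ times this. With $Y=rr'$, the energy density per incident mode is

$$
W(x)=N^{-1}\operatorname{tr}\big[(1+r'^\dagger r')(1-Y)^{-1}(1-rr^\dagger)(1-Y^\dagger)^{-1}\big].
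$$

The ensemble is invariant under $r\to e^{i\theta}r$. Averaging over $\theta$ gives

$$
\langle W(x)\rangle=N^{-1}\big\langle\operatorname{tr}(1+r'^\dagger r')Q\big\rangle,\qquad Q=\sum_{k\ge0}Y^k(1-rr^\dagger)Y^{\dagger k}.\tag{10}
$$

## 3 Statistics of the highest transmission eigenvalues

In this section $N\to\infty$ while $s$ tends to a positive finite value, which may be arbitrarily large. We assume that $R_{j,a}\le R_{\max}<1$ and that the reflectance distribution of each interface converges. The $\lambda_a^0$ are then uniformly bounded, because the norm of $M$ is submultiplicative.

### 3.1 Interfaces in series

To each element we assign two numbers,

$$
a=\frac{\overline R}{1-\overline R},\qquad u=\Big[\,\overline{(1-R)/R}\,\Big]^{-1}=\Big[\,\overline{1/\lambda}\,\Big]^{-1},\tag{11}
$$

with $u=0$ if the average diverges. The first is the Landauer resistance, and Jensen's inequality gives $u\le a$.

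For two elements, write $C_j=\sqrt{1+\lambda_j}$, $S_j=\sqrt{\lambda_j}$ and $r_j=S_j/C_j=\sqrt{R_j}$. The upper blocks of the product transfer matrix are

$$
A=C_1(U+r_1Vr_2)C_2,\qquad B=C_1(r_1V+Ur_2)C_2,
$$

with $U,V$ independent Haar matrices. The composite $\lambda$ is the spectrum of $BB^\dagger=AA^\dagger-1$. Conjugating $\lambda_2$ by a third Haar matrix does not change its law. By Voiculescu's theorem [18], the limiting distribution is therefore obtained by taking $\lambda_1,\lambda_2,U,V$ freely independent. We write $\|X\|_2^2$ for the normalized trace of $X^\dagger X$.

**Lemma 2.** *For freely independent elements,*

$$
a_{12}=a_1+a_2,\qquad u_{12}=\max(0,\;u_1-a_2,\;u_2-a_1).\tag{12}
$$

*If $u_1>a_2$ and $R_1\ge R_{\min}>0$, the composite $\lambda$ has a positive lower bound depending only on $R_{\min}$, $R_{\max}$ and a lower bound for $u_1-a_2$.*

*Proof.* Expand

$$
A^{-1}=\sum_{k\ge0}C_2^{-1}U^\dagger(-r_1Vr_2U^\dagger)^kC_1^{-1},\qquad
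B^{-1}=\sum_{k\ge0}C_2^{-1}V^\dagger(-X)^kS_1^{-1},
$$

where $X=r_1^{-1}Ur_2V^\dagger$. The terms of each series are orthogonal, by invariance under $V\to e^{i\theta}V$.

The norm $\|\cdot\|_2$ of each term is the product of the norms of its factors. To see this, split $bb^\dagger$, where $b$ is the last factor, into its trace and a traceless part. The traceless part contributes nothing by freeness, and the step can be repeated.

The first series thus gives $\overline T_{12}=\overline T_1\overline T_2/(1-\overline R_1\overline R_2)$, which is $a_{12}=a_1+a_2$. The second converges in $\|\cdot\|_2$ when $\|X\|_2^2=\overline{1/R_1}\;\overline R_2<1$, that is, when $u_1>a_2$. Multiplying its partial sums by $B$ shows that it converges to $B^{-1}$, even if $r_1^{-1}$ is only square integrable. Hence

$$
\frac1{u_{12}}=\|B^{-1}\|_2^2=\frac{\overline T_2/u_1}{1-\overline{1/R_1}\;\overline R_2}=\frac1{u_1-a_2}.
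$$

The operator $X$ is $R$-diagonal, meaning that it is the product of a Haar unitary and an operator free from it. Bounded operators of this kind satisfy $\|X^k\|\le(k+1)\|X\|\,\|X\|_2^{k-1}$ [19]. If $R_1\ge R_{\min}$, the series therefore converges in operator norm, which gives the lower bound on $\lambda$.

It remains to show that $u_{12}>0$ forces $u_1>a_2$ or $u_2>a_1$. We may assume $r_1,r_2\neq0$. Put $D=r_1V+Ur_2$. If $u_{12}>0$, then $\sigma^{-2}\equiv\|D^{-1}\|_2^2$ is finite.

The symmetrized singular value law of $D$ is the free additive convolution of those of $r_1$ and $r_2$ [19]. By subordination [20], their reciprocal Cauchy transforms satisfy

$$
F_D(i\eta)=F_1(iw_1)=F_2(iw_2)=i(w_1+w_2-\eta)
$$

for each $\eta>0$ and some $w_1,w_2\ge\eta$. Define $k_j(w)=\big[\,\overline{(w^2+R_j)^{-1}}\,\big]^{-1}-w^2$, which increases from $1/\overline{1/R_j}$ to $\overline R_j$. The relations become

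$$
k_1(w_1)=w_1(w_2-\eta),\qquad k_2(w_2)=w_2(w_1-\eta).
$$

As $\eta\to0$, we have $\eta(w_1+w_2)\to\sigma^2$. Along a subsequence one of the $w_j$, say $w_2$, diverges. Since $k_2\le1$, it follows that $w_1\to0$. Therefore

$$
1/\overline{1/R_1}-\overline R_2=\lim\,[k_1(w_1)-k_2(w_2)]=\lim\eta(w_2-w_1)=\sigma^2>0,
$$

which is $u_1>a_2$. ∎

Inequalities of this type also delimit the spectra of $R$-diagonal operators and their sums [19,21].

Let $\mu$ be the limiting distribution of the $\lambda_a^0$. Iterating Eq. (12) gives $\int d\mu/\lambda=1/s_c$, where

$$
\boxed{\;s_c=\frac{L_c}{\ell}=\max\Big\{0,\ \max_j\Big(u_j-\sum_{k\ne j}a_k\Big)\Big\}.}\tag{13}
$$

If $s_c>0$, a single interface attains the maximum. We call the stack *regular* if $s_c>0$ and the reflectances of that interface are bounded below by some $R_{\min}>0$. We write $s_{c,N}$ for Eq. (13) evaluated with the actual $N$-mode averages.

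For a regular stack there is a $\delta>0$ such that, with probability $1-O(N^{-2/3})$,

$$
\min_a\lambda^0_a\ge\delta,\qquad \frac1N\sum_a\frac1{\lambda^0_a}=\frac1{s_{c,N}}+O(N^{-2/3}).\tag{14}
$$

This follows from two known estimates for $N^{-1}\operatorname{tr}F(BB^\dagger)$, with $F$ smooth and compactly supported. Its mean differs from the free value, computed with the same $N$-mode spectra, by $O(N^{-2}\ln^2N)$, uniformly for bounded spectra [22, Theorem 1.1]. Its variance is $O(N^{-2})$, because it is $O(N^{-1/2})$-Lipschitz in the Haar matrices and $U(N)$ has Poincaré constant $O(1/N)$ [23]. By Chebyshev's inequality, it lies within $N^{-2/3}$ of the free value with probability $1-O(N^{-2/3})$.

First apply this with $F=1/(1+\lambda)$ to combine the non-dominant interfaces one at a time. Their total $a$ is $\sum_k a_k+O(N^{-2/3})$. Then attach the dominant interface. By Lemma 2, the free spectrum lies above some $2\delta$. A cutoff $F$ shows that the expected number of $\lambda_a^0$ below $\delta$ is $O(N^{-1}\ln^2N)$. Taking $F=1/\lambda$ above $\delta$ completes the proof of Eq. (14).

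### 3.2 Open and closed phases

By Lemma 1, the double integral in Eq. (6) contains the factor $e^{N[f(w)-f(z)]}$, where

$$
f(z)=\frac{G(z)}s+\frac1N\sum_a\ln(\lambda_a^0-z).
$$

Equation (3) shows that $f$ is a positive superposition of logarithms with real branch points. This gives two global bounds for every bare stack:

$$
f''(w)\le-\frac{2}{3s}\quad(-1<w<0),\qquad
\operatorname{Re}f(z)-f(c)\ge\frac{|z-c|^2}{C}\quad(z\in\Gamma_c).\tag{15}
$$

The first follows by differentiation. On the vertical side of $\Gamma_c$, the real part of every logarithm grows with $|\operatorname{Im}z|$, and $G$ alone supplies the quadratic bound. On the arc, a sufficiently large fixed radius ensures $|\lambda_a^0-z|\ge\lambda_a^0-c$ and $\operatorname{Re}G(z)\ge G(c)+1$.

At finite $N$, the singularity $N(1-T)^{-1/2}$ is cut off at $1-T\sim N^{-2}$. The open phase is therefore characterized by $\rho(1)\sim N^2$.

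**Theorem 1.**

*(a) If $s>s_c$, let $\varphi\in(0,\pi/2)$ be the unique solution of*

$$
\frac{\varphi}{\sin\varphi\cos\varphi}=s\int\frac{d\mu(\lambda)}{\lambda+\sin^2\varphi}.\tag{16}
$$

*Then $\rho(1)/N^2\to(\varphi/s)^2$. The points $(N\varphi/s)^2(1-T_a)$ converge in law to the determinantal process with the Bessel kernel $\int_0^1J_0(2\sqrt{tX})J_0(2\sqrt{tX'})\,dt$.*

*(b) If $s\le s_c$, then $\rho(T)/N^2\to0$ uniformly for $1-T=O(N^{-2})$.*

*(c) If $s<s_c$ and the stack is regular, there is a $\delta'>0$ such that $T_{\max}<1-\delta'$ with probability tending to one.*

*Proof.* Let $c=-\sin^2\varphi_N$ be the point where $f$ is largest on $[-1,0]$. It stays away from $-1$, because $f'(w)\ge G'(w)/s-1/|w|$ and $G'$ diverges at $-1$. It also lies below all the $\lambda^0_a$, since $f(0)=-\infty$ if one of them vanishes.

Equation (15) gives $f(w)\le f(c)-(w-c)^2/(3s)$. For small $\epsilon$, Eq. (8) then makes the contribution of $w<-1+\epsilon$ exponentially small. For $\lambda,\lambda'=O(\tau^2)$, the rest of the double integral is at most

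$$
C\tau^{-2}\iint\frac{e^{-N(|z-c|^2+|w-c|^2)/C}}{|z-w|}\,|dz|\,dw=O(\tau^{-2}N^{-1/2}).
$$

In the single integral the exponentials cancel. Substituting $t=-G(w)$ gives, uniformly over bare stacks,

$$
\tau^2K(\lambda,\lambda')=\int_0^{\varphi_N^2}J_0\Big(\frac{2\sqrt{t\lambda}}\tau\Big)J_0\Big(\frac{2\sqrt{t\lambda'}}\tau\Big)dt+O(N^{-1/2}).\tag{17}
$$

For $w<0$, $f'(w)$ converges in probability to $G'(w)/s-\int d\mu/(\lambda-w)$. This function decreases strictly from $+\infty$ to $1/s-1/s_c$. Hence $\varphi_N\to\varphi$ if $s>s_c$, and $\varphi_N\to0$ otherwise. Locally uniform convergence of kernels implies convergence of the point processes, by Hadamard's inequality. Bounded convergence permits the average over bare stacks. This proves (a) and (b).

For (c), work on the event (14). There $f'(0)$ has a positive lower bound, and $f''$ is bounded on $[0,\delta/2]$. We can therefore fix $c\in(0,\delta/2)$ and $\eta>0$ with $f(c)\ge f(0)+2\eta$. The single integral in Eq. (6) is absent, and $f(w)\le f(0)-w^2/(3s)$ for $w\le0$. Lemma 1 gives $K(\lambda,\lambda)\le CN^Ce^{-2\eta N+CN\sqrt\lambda}$. The expected number of eigenvalues in a sufficiently small fixed neighbourhood of $\lambda=0$ is thus exponentially small on this event. ∎

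### 3.3 The critical window

Let $\Phi$ be the standard normal distribution function. For a regular stack, define

$$
\Omega=s_c^2\Big(\frac{2}{3s_c}+\int\frac{d\mu}{\lambda^2}\Big)^{1/2}.
$$

**Theorem 2.** *Let the stack be regular, and let $s=s_{c,N}+\kappa\Omega N^{-1/2}$ with $\kappa$ fixed. The points $X_a=N^{3/2}(1-T_a)/\Omega$ converge in law to the determinantal process with kernel*

$$
K_\kappa(X,X')=\int_{-i\infty}^{i\infty}\frac{dZ}{2\pi i}\int_{-\infty}^0dZ'\,
\frac{e^{Z^2/2+\kappa Z}}{e^{Z'^2/2+\kappa Z'}}\,\frac{I_0(2\sqrt{ZX})\,I_0(2\sqrt{Z'X'})}{Z-Z'}.\tag{18}
$$

*In particular, $\mathrm{Prob}(1-T_{\max}>\Omega N^{-3/2}X)\to\det(1-K_\kappa)_{L^2(0,X)}$. Moreover,*

$$
\boxed{\;\rho(1)=\frac{N^{3/2}}{\Omega}\Big[\kappa\,\Phi(\kappa)+\frac{e^{-\kappa^2/2}}{\sqrt{2\pi}}+o(1)\Big].}\tag{19}
$$

*Proof.* On the event (14), take $c=0$, so that only the double integral remains. Put $m_k=N^{-1}\sum_a(\lambda^0_a)^{-k}$ and $b=2/(3s)+m_2$. Then

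$$
f(z)-f(0)=(1/s-m_1)z-bz^2/2+O(z^3).
$$

We have $s^2\sqrt b\to\Omega$ in probability, and Eq. (14) gives $(m_1-1/s)\sqrt{N/b}\to\kappa$. Substitute

$$
(z,w)=(Z,Z')/\sqrt{Nb},\qquad(\lambda,\lambda')=\tau^2\sqrt{Nb}\,(X,X').
$$

Then $N[f(z)-f(0)]\to-\kappa Z-Z^2/2$ and $\lambda/\tau\to0$. The Bessel arguments in Eq. (7) tend to $2\sqrt{ZX}$ and $2\sqrt{Z'X'}$, and the prefactors cancel against $d\lambda/dX$.

By Eqs. (8) and (15), the arc and the interval $w<-1+\epsilon$ are exponentially negligible. For bounded $X,X'$, the remaining integrand is dominated by

$$
C\,|Z-Z'|^{-1}\exp\big[-(|Z|^2+Z'^2)/C+C(|Z|+|Z'|)\big],
$$

which is integrable. Reversing the downward orientation of the vertical side gives Eq. (18), locally uniformly in $X,X'$.

At $X=X'=0$, write $(Z-Z')^{-1}=\int_0^\infty e^{-t(Z-Z')}dt$. The $Z$ integral equals $e^{-(\kappa-t)^2/2}/\sqrt{2\pi}$, and the $Z'$ integral equals $\sqrt{2\pi}\,e^{(\kappa-t)^2/2}\Phi(\kappa-t)$. Hence $K_\kappa(0,0)=\int_{-\infty}^\kappa\Phi(t)\,dt$, which is the function in Eq. (19).

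Finally, Eq. (17) gives $K(0,0)\le CN^2$ for every bare stack. Stacks that violate Eq. (14) therefore add only $O(N^{4/3})$ to $\rho(1)$. ∎

Equation (18) is the hard-edge Pearcey kernel, known from chiral Gaussian matrices with a source [17] and from non-intersecting Bessel paths [24]. The interfaces enter only through $s_{c,N}$ and $\Omega$. The scale $N^{-3/2}$ agrees with the exponent found in [7–9], since a density $N(1-T)^{-1/3}$ places about one eigenvalue within that distance of unity.

### 3.4 Relation to the extrapolation lengths

For one surface, let $H(t)=\big[\,\overline{(\lambda+t)^{-1}}\,\big]^{-1}-t$. By the Cauchy–Schwarz inequality, $H$ is strictly increasing unless all modes are reflected equally, in which case it is constant. Equations (2) and (11) give

$$
u=H(0),\qquad z_b/\ell-\tfrac12=H(\tfrac12),\qquad a=H(1).
$$

For two surfaces, Eq. (13) therefore implies

$$
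L_c\le|z_b-z_b'|.
$$

When $z_b\neq z_b'$, equality holds if and only if both reflectances are mode-independent. In that case the bare spectrum is $\lambda_1\circ\lambda_2$ with $\chi$ uniformly distributed. An elementary integration gives $\Omega^2=\tfrac23s_c^3+s_c(2z_bz_b'/\ell^2-\tfrac12)$.

The difference between the two thresholds can be of leading order. Take a transparent input, and an output that reflects a small fraction $\epsilon$ of the modes with $R=1/2$ and the others almost totally. Then $z_b\simeq3\ell/(2\epsilon)$, whereas $L_c\simeq\ell/\epsilon$.

If that fraction is instead perfectly transparent, $L_c=0$ although $z_b\simeq\ell/(2\epsilon)$ is arbitrarily large. More generally, an interface with divergent $\overline{1/R}$, as at a Brewster zero, can never close the open channels.

## 4 Energy profiles of localized waves

We now fix any $N\ge1$ and let $L/\xi\to\infty$. Mirrors with mode-independent transmittances $\Theta',\Theta\in(0,1]$ cover the input and output.

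### 4.1 Competition between the two parts of the sample

Let $\varepsilon$ and $\varepsilon'$ be the largest transmission eigenvalues of the parts to the left and right of $x$. Since $1-YY^\dagger=(1-rr^\dagger)+r(1-r'r'^\dagger)r^\dagger$, a telescoping sum gives

$$
1-Q=\sum_{k\ge0}Y^kr(1-r'r'^\dagger)r^\dagger Y^{\dagger k}.
$$

With $\Sigma=\sum_k\operatorname{tr}Y^kY^{\dagger k}$, it follows that

$$
0\le Q\le1,\qquad\operatorname{tr}Q\le\varepsilon\Sigma,\qquad\operatorname{tr}(1-Q)\le\varepsilon'\Sigma.\tag{20}
$$

To bound $\Sigma$, note that $Y$ is unitarily equivalent to $DUD'V$. Here $D,D'$ contain the singular values of $r,r'$, and $U,V$ are Haar matrices independent of them.

Follow a unit vector $v$ through $N$ round trips, and let $d$ be its total loss of squared norm. When a vector $y$ passes through $D$, the loss is at least $\|(1-D)y\|^2$. It is also at least $\varepsilon|e^\dagger y|^2$, where $e$ is the basis vector of the most transmitting channel. The same bounds hold for $D'$, with $\varepsilon'$ in place of $\varepsilon$.

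The first bound keeps the orbit within $\sqrt{2Nd}$ of the lossless orbit. The second then gives

$$
|e^\dagger(UV)^kv|\le(1+\sqrt{2N})\sqrt{d/\varepsilon},\qquad k=1,\dots,N.
$$

The vectors $(UV)^{-k}e$ span $\mathbb C^N$ almost surely. Applying the same argument to $D'$, we find $d\ge\gamma\max(\varepsilon,\varepsilon')$ for all $v$, where $\gamma>0$ depends only on $U$ and $V$. Thus $\|Y^N\|^2\le1-\gamma\max(\varepsilon,\varepsilon')$, and

$$
\Sigma\le\frac{N^2}{\gamma\max(\varepsilon,\varepsilon')}.\tag{21}
$$

The quantity averaged in Eq. (10) lies in $[0,2]$. By Eqs. (20) and (21), it tends to $2$ when $\varepsilon'/\varepsilon\to0$ and to $0$ when $\varepsilon/\varepsilon'\to0$. The law of $\gamma$ is fixed. Whenever $|\ln(\varepsilon/\varepsilon')|\to\infty$ in probability, we therefore have

$$
\langle W(x)\rangle=2\,\mathrm{Prob}(\varepsilon>\varepsilon')+o(1).\tag{22}
$$

### 4.2 Reflecting surfaces

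**Theorem 3.** *As $L/\xi\to\infty$ at fixed $N$, uniformly in $0<x<L$ and in $\Theta,\Theta'\in(0,1]$,*

$$
\boxed{\;\langle W(x)\rangle=2\,\Phi\!\left(\frac{L-2x+\xi\ln(1/\Theta)-\xi\ln(1/\Theta')}{\sqrt{2L\xi}}\right)+o(1).}\tag{23}
$$

*Proof.* Up to a unitary factor, the left part has transmission matrix $\sqrt{\Theta'}\,t_0(1-Z)^{-1}$. Here $t_0$ belongs to the disordered section, and $Z$ is a strict contraction whose law is invariant under multiplication by a phase. Hence $\langle\ln|\det(1-Z)|\rangle=0$. In addition,

$$
\frac12\le\frac{\|t_0(1-Z)^{-1}\|}{\|t_0\|}\le\frac{2^{N-1}}{|\det(1-Z)|}.
$$

It follows that $\ln\varepsilon-\ln\Theta'-\ln\|t_0\|^2$ has a mean absolute value bounded uniformly in $x$ and $\Theta'$. The same holds for the right part.

For a long section without mirrors, $-\ln\|t_0\|^2$ is asymptotically normal with mean $x/\xi$ and variance $2x/\xi$ [3, Sec. III]. The two sections are independent, and a section of bounded length contributes only $O(1)$. Along any sequence of parameters with $L/\xi\to\infty$, the variable

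$$
\frac{\ln(\varepsilon/\varepsilon')-\ln(\Theta'/\Theta)-(L-2x)/\xi}{\sqrt{2L/\xi}}
$$

therefore tends to a standard normal variable. Equation (22) applies and gives Eq. (23). Since the sequence was arbitrary, the convergence is uniform. ∎

Without mirrors, Eq. (23) is the step-like profile known for a single mode [25]. A reflector is also known to shift $\langle\ln W\rangle$ by $\ln\Theta$ in one dimension [10]. Theorem 3 shows that the logarithm controls $\langle W\rangle$ itself, for every $N$.

References [9,10] instead use a local diffusion coefficient proportional to $\exp[-(x+z_b')(L+z_b-x)/\xi(L+z_b+z_b')]$. This places the step at $x=(L+z_b-z_b')/2$. Take a transparent input and $z_b=L/2$, so that $\Theta\simeq2\ell/L$. The predicted step is at $3L/4$, whereas Eq. (23) places it at $L/2+o(L)$. In the present model, the extension by $z_b$ thus fails over a finite fraction of the sample.

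The picture of a segment of a longer sample remains valid if the extensions are taken to be $\xi\ln(1/\Theta)$ and $\xi\ln(1/\Theta')$, provided both are much shorter than $L$. For stronger mirrors it fails, because a mirror moves the step without broadening it. This is compatible with the simulations of [9], in which $z_b$ was extracted from the profiles.

## 5 Conclusion

Open channels disappear when the parameter $u$ of one interface exceeds the total resistance of everything else in the sample, Eq. (13). The rule $|z_b-z_b'|=L$ is the case of two mode-independent mirrors. For every regular stack, the transition has the same critical statistics, Eq. (18), and the eigenvalue density at $T=1$ follows the elementary crossover law (19). In localized samples, mirrors shift the energy profile by a length logarithmic in their transmittance.

These results are established in the isotropic model of unitary symmetry. We have not treated the orthogonal class, or the limit in which $L/\ell$ grows with $N$. The gap and the critical law require the reflectances of the dominant interface to be bounded away from zero, while the threshold (13) does not.

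## References

1. O. N. Dorokhov, Solid State Commun. **51** (1984) 381.
2. P. A. Mello, P. Pereyra, N. Kumar, Ann. Phys. **181** (1988) 290.
3. C. W. J. Beenakker, Rev. Mod. Phys. **69** (1997) 731.
4. I. M. Vellekoop, A. P. Mosk, Phys. Rev. Lett. **101** (2008) 120601.
5. Yu. V. Nazarov, Phys. Rev. Lett. **73** (1994) 134.
6. C. W. J. Beenakker, B. Rejaei, J. A. Melsen, Phys. Rev. Lett. **72** (1994) 2470.
7. X. Cheng, C. Tian, A. Z. Genack, Phys. Rev. B **88** (2013) 094202.
8. L. Zhao, C. Tian, Y. P. Bliokh, V. Freilikher, Phys. Rev. B **92** (2015) 094203.
9. X. Cheng, C. Tian, Z. Lowell, L. Zhao, A. Z. Genack, arXiv:1610.04547.
10. Y. Huang, C. Tian, V. A. Gopar, P. Fang, A. Z. Genack, arXiv:1912.11242.
11. D. Gaspard, A. Goetschy, arXiv:2609.39586.
12. C. W. J. Beenakker, B. Rejaei, Phys. Rev. B **49** (1994) 7499; K. Frahm, Phys. Rev. Lett. **74** (1995) 4706.
13. D. Wang, T. Wolfs, arXiv:2610.27532.
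14. H. P. McKean, J. Differential Geom. **4** (1970) 359.
15. A. Borodin, Nucl. Phys. B **536** (1999) 704.
16. E. Brézin, S. Hikami, Phys. Rev. E **57** (1998) 4140.
17. P. Desrosiers, P. J. Forrester, J. Approx. Theory **152** (2008) 167.
18. D. Voiculescu, Invent. Math. **104** (1991) 201.
19. U. Haagerup, F. Larsen, J. Funct. Anal. **176** (2000) 331; F. Larsen, J. Operator Theory **47** (2002) 197.
20. S. T. Belinschi, H. Bercovici, J. Anal. Math. **101** (2007) 357.
21. H. Bercovici, P. Zhong, *The Brown measure of a sum of two free nonselfadjoint random variables, one of which is R-diagonal*, preprint (2022).
22. F. Parraud, arXiv:2005.13834.
23. E. Meckes, M. Meckes, Electron. Commun. Probab. **18** (2013) no. 78.
24. A. B. J. Kuijlaars, A. Martínez-Finkelshtein, F. Wielonsky, Commun. Math. Phys. **308** (2011) 227; S. Delvaux, B. Vető, arXiv:1412.0831.
25. Yu. L. Gazaryan, Sov. Phys. JETP **29** (1969) 996.
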